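\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Planar shocks without transverse viscosity]{Stability of planar shocks under large perturbations for the KZK and KP--Burgers equations without transverse viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider planar shocks of the two-dimensional KP--Burgers equation, and of its dispersionless case, the Khokhlov--Zabolotskaya--Kuznetsov equation. We show that they are stable, up to a shift, under arbitrarily large $L^2$ perturbations, even when the viscosity acts only in the direction of propagation. This case was left open by Chen, Ravichandar and Shen, whose admissible shock strength vanishes with the transverse viscosity. Our admissible strength is of order $\nu^{2/3}$, where $\nu$ is the longitudinal viscosity. The result covers both signs of the dispersion, and the whole range of monotone and oscillatory profiles for which the one-dimensional contraction is known. The proof is based on a weighted relative entropy with a shift. The weight turns diffraction into a damping of the transverse modes. It also creates a cubic flux, which we control by changing the reference profile when the perturbation is large. We construct global weak solutions, for all $L^2$ perturbations, to which the result applies.
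\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the following system for $t>0$, $x\in\R$ and $y\in\R/\ell\mathbb Z$:
\begin{equation}\label{phys}
\left\{\begin{array}{l}
u_t+uu_x+d\,u_{xxx}+\iota\, v_y=\nu u_{xx}+\mu u_{yy},\\[1mm]
v_x=u_y,
\end{array}\right.
\end{equation}
where $\nu>0$, $\mu\ge0$, $d\in\R$ and $\iota=\pm1$. The unknown $u$ is the amplitude of a wave moving mainly along the $x$ axis, and $v_y$ accounts for diffraction. The main case of interest is $\mu=0$. For $d=0$, the system is then the Khokhlov--Zabolotskaya--Kuznetsov (KZK) equation of nonlinear acoustics \cite{ZK,Ku}. It is the KP-II--Burgers equation for $\iota d>0$, and the KP-I--Burgers equation for $\iota d<0$.

Given two states $u_->u_+$, we set
\[
s=\frac{u_--u_+}{2},\qquad \sigma=\frac{u_-+u_+}{2},\qquad \delta=\frac{ds}{\nu^2}.
\]
The system has the planar shock $u=\tilde u(x-\sigma t)$, $v=0$, where $\tilde u(x)=\sigma+s\phi(sx/\nu)$ and
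\begin{equation}\label{prof}
\phi'-\delta\phi''=\tfrac12(\phi^2-1),\qquad \phi(\pm\infty)=\mp1 .
\end{equation}
The profile $\phi$ is monotone for $|\delta|\le1/4$, and oscillatory otherwise (see Bona and Schonbek \cite{BS}).

In one dimension, these shocks are known to be $L^2$ contractive, up to a shift and for perturbations of any size, when $|\delta|\le3.9$ \cite{BBHY,CEKS1,CEKS2,CES}. Chen, Ravichandar and Shen \cite{CRS} extended the contraction to \eqref{phys} for $0<\delta<1/2$ and $\mu>0$. With $\ell=1$, they need $s\le C\sqrt{\nu\mu}$. Hence no shock is covered when $\mu=0$. They point out that $\mu\ll\nu$ in the physical regime, and that the limit $\mu\to0$ is out of reach of their method. This is the problem solved here.

The obstruction is structural. Diffraction conserves the $L^2$ norm, so for $\mu=0$ the $L^2$ estimate does not couple different values of $y$. A single shift $X(t)$ then cannot compensate for a corrugation of the front, however weak the shock is. The stabilizing mechanism is of another nature: a corrugated front emits oblique waves, which leave the shock layer. We have to capture this effect for large solutions, with no maximum principle and no bound on $u_y$.

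\subsection{Main results}
We use the condition under which the one-dimensional contraction is obtained in \cite{BBHY}.

\medskip
\noindent{\bf (S)} {\it There exists $\beta\in(0,1)$ such that $-\beta\partial_x^2+\frac12\phi'$ has at most one negative eigenvalue on $L^2(\R)$.}
\medskip

This condition holds for every $|\delta|\le3.9$. For $|\delta|<5/2$ it follows from the analytic results of \cite{CEKS1,CES}. The remaining values rely on the validated numerics of \cite{BBHY}. The precise statements are recalled in Appendix \ref{app}.

We work with \emph{energy solutions}. These are weak solutions which satisfy the weighted energy balance as an inequality (Definition \ref{def}). Throughout the paper, integrals in $y$ are averages over one period, and $\|\cdot\|$ is the $L^2$ norm in the space variables.

\begin{theorem}\label{thm:main}
Let $\delta$ satisfy {\rm(S)}, for instance $|\delta|\le3.9$. There exist $L_0,c_0>0$, depending only on $\delta$, such that the following holds. Assume that
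\begin{equation}\label{width}
s^{3/2}\ell\le L_0\,\nu .
\end{equation}
Let $\mu\ge0$ and $\iota=\pm1$, and let $(u,v)$ be any energy solution of \eqref{phys} with $u_0-\tilde u\in L^2$. Then there exists a Lipschitz shift $X$, with $X(0)=0$, such that
\[
w(t,x,y):=u(t,x+\sigma t+X(t),y)-\tilde u(x)
\]
satisfies, for every $t\ge0$,
\begin{equation}\label{est}
\|w(t)\|^2+c_0\int_0^t\Big(\nu\|w_x\|^2+\mu\|w_y\|^2+\min\{s^2|\dot X|,\,s\dot X^2\}\Big)dt'\le2\|u_0-\tilde u\|^2 .
\end{equation}
Moreover, the solution converges to the shifted shock in the following sense:
\begin{equation}\label{conv}
\int_0^\infty\|w(t)\|_{L^\infty_xL^2_y}^4\,dt<\infty,\qquad w(t)\rightharpoonup0\ \text{ in }L^2\ \text{ as }t\to\infty .
\end{equation}
For $|\delta|\le1/4$, the constants $L_0$ and $c_0$ can be chosen independent of $\delta$.
\end{theorem}

The term with $w_y$ is omitted when $\mu=0$. Our second result provides solutions for all the data of Theorem \ref{thm:main}.

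\begin{theorem}\label{thm:ex}
For all values of the parameters in \eqref{phys}, and every $u_0\in\tilde u+L^2$, there exists a global energy solution with initial value $u_0$.
\end{theorem}

\begin{remark}
1. For the KZK equation, $\delta=0$, and \eqref{width} is the only hypothesis. For any fixed $\nu,d,\ell$, the theorem applies to all sufficiently weak shocks, uniformly in $\mu\ge0$. The admissible strength does not depend on the perturbation, and no zero mass condition is imposed.

2. The result is also new for $\mu>0$. Take $\ell=1$ and $\mu\le\nu\ll1$, with $\delta$ fixed. The condition of \cite{CRS} gives at best $s\le C\nu$, so that the period is at most comparable to the shock thickness $\nu/s$. Condition \eqref{width} allows $s$ of order $\nu^{2/3}$, that is, a period of order $\nu^{-1/3}$ shock thicknesses. The range of $|\delta|$ is also extended from $1/2$ to $3.9$.

3. As in \cite{CRS,BCH}, a restriction on the period remains, and we do not know whether it is necessary. Our constant $L_0$ is small and is not computed. We do not treat two transverse variables, and we do not claim that energy solutions are unique.
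\end{remark}

Section \ref{sec:back} reviews earlier work, and Section \ref{sec:over} describes the argument. In Section \ref{sec:ref} we normalize the system and reduce Theorem \ref{thm:main} to Theorem \ref{thm:norm}. Section \ref{sec:proof} deduces the latter from Proposition \ref{prop:main}. This proposition is proved in Section \ref{sec:prop}, using the inequalities of Section \ref{sec:abs}. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}.

\section{Background and previous results}\label{sec:back}

The relative entropy method goes back to Dafermos \cite{Da} and DiPerna \cite{Di}. Leger \cite{Le} showed that it yields an $L^2$ contraction for inviscid scalar shocks once a shift is allowed. Kang and Vasseur treated viscous scalar shocks in \cite{KV17}, and weak Navier--Stokes shocks in \cite{KV21}, where the entropy is multiplied by a monotone weight ($a$-contraction with shifts). We use an important idea from \cite{KV21}. Thanks to the weight, the coefficient of $\dot X$ in the entropy balance has a definite quadratic part. So either the shift produces a large good term, or the perturbation is bounded near the shock. In \cite{KV21} the second case is closed by a nonlinear Poincar\'e inequality, which uses the monotonicity of the profile.

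For the KdV--Burgers equation, Pego \cite{Pe} proved the stability of monotone profiles under small perturbations. Large perturbations were treated by Barker, Bronski, Hur and Yang \cite{BBHY}, by Chen, Eun, Kang and Shen \cite{CEKS1,CEKS2}, and by Chen, Eun and Shen \cite{CES}. In several dimensions, the large perturbation results closest to ours are \cite{CRS}, the work of Kang and Oh \cite{KO} on the Burgers equation, and that of Bronski, Clifton and Hur \cite{BCH} on a model of bores in a narrow channel. All three control the transverse modes by the transverse viscosity. The spectral stability of weak multidimensional viscous shocks for systems is due to Freist\"uhler and Szmolyan \cite{FS}.

For $\mu=0$ and without a shock, the Cauchy problem was studied by Molinet and Ribaud \cite{MR} in the dispersive case. For the KZK equation, Rozanova-Pierrat \cite{Ro} obtained global smooth solutions for small data.

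Two further ingredients have precedents elsewhere. First, the local control of $v$ by an increasing weight is the smoothing effect of Kato \cite{Ka}, adapted to KP equations by Saut \cite{Sa}. Combined with weighted anisotropic Sobolev inequalities, it was used for KP-II by de Bouard and Martel \cite{BM}, and by Mizumachi and Tzvetkov \cite{MT} for small perturbations of the line soliton. Second, the comparison of a large solution with a steep function which does not solve the equation is the background method for the Kuramoto--Sivashinsky equation \cite{NST}, in the shifted form due to Goodman \cite{Go}. That method alone gives only an absorbing set. Here we pass continuously from the exact profile to such a background, within a single Lyapunov functional.

\section{An overview of the proof}\label{sec:over}

After scaling, we have $s=\nu=\iota=1$, and the period $L$ is small.

\smallskip
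{\it Step 1: The weight.} We measure $w$ by $\frac12\int aw^2$, where $a'=\lambda b$, the function $b$ is a probability density, and $\lambda$ is small. Diffraction then produces the good term $\frac\lambda2\int bv^2$. Since $v_x=w_y$, this term and $\|w_x\|^2$ together control the transverse part of $w$ near the shock, with a small factor when $L^2\ll\lambda$.

\smallskip
{\it Step 2: The cubic flux.} The weight also produces the term $\frac\lambda3\int bw^3$. It is as large as the dissipation when $w$ is of size $1/\lambda$. Decreasing $\lambda$ only moves the problem to larger perturbations, and would make $L_0$ depend on the data.

\smallskip
{\it Step 3: The corrector.} Condition (S) yields a point at which the quadratic form is coercive under a Dirichlet condition (Lemma \ref{lem:pin}). We concentrate $b$ near this point, and let $\psi$ be the steep monotone profile with $\psi'=-2b$ and the same limits as $\phi$. Replacing $\phi$ by $\psi$ in the relative entropy amounts, up to a constant, to adding $\int(\phi-\psi)w$. We switch this term on slowly, on a logarithmic scale of amplitudes. It is absent for small $w$, where the exact profile is needed. For large $w$, the fact that $\psi$ is not a solution costs only lower order terms.

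\smallskip
{\it Step 4: The shift.} Let $Y$ be the coefficient of $\dot X$. If $Y$ is not small, the shift absorbs all the bad terms. If $Y$ is small, the corrector forces $m=\int bw$ to satisfy $\lambda|m|\le5$. The leading terms then add up to $-m^2(1+\lambda m/6)$, which has the right sign.

\section{Reformulation for Theorem \ref{thm:main}}\label{sec:ref}

We use the variables $s^2t/\nu$, $s(x-\sigma t)/\nu$, $s^{3/2}y/\nu$, and the unknowns $(u-\sigma)/s$ and $v/s^{3/2}$. The reflection $(u,v)(x)\mapsto(-u,v)(-x)$ changes $(\delta,\iota)$ into $(-\delta,-\iota)$ and preserves (S). It is therefore enough to study
\begin{equation}\label{norm}
u_t+uu_x+\delta u_{xxx}+v_y=u_{xx}+\eps u_{yy},\qquad v_x=u_y,
\end{equation}
on $\Omega=\R\times(\R/L\mathbb Z)$, where
\[
\eps=\mu s/\nu,\qquad L=s^{3/2}\ell/\nu .
\]
We write $\int f=L^{-1}\int_\Omega f\,dx\,dy$, and $\|f\|_\varrho^2=\int\varrho f^2$ for a weight $\varrho(x)$. We set
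\[
\omega(x)=(1+x^2)^{-4}.
\]
Since both end states of \eqref{prof} are hyperbolic, there exists $K\ge1+|\delta|$ such that
\begin{equation}\label{decay}
|\phi+\operatorname{sgn}x|+|\phi'|+|\phi''|+|\phi'''|\le Ke^{-|x|/K}.
\end{equation}

Given a shift $X$, let $w=u(t,x+X(t),y)-\phi(x)$ and $v^X=v(t,x+X(t),y)$. Then $v^X_x=w_y$, and
\begin{equation}\label{weq}
w_t=\dot X(w_x+\phi')-\big(\phi w+\tfrac12w^2\big)_x-\delta w_{xxx}+w_{xx}+\eps w_{yy}-v^X_y .
\end{equation}
We call a smooth function $a(x)$ an \emph{admissible weight} if
\[
a\ge0,\qquad a'\ge0,\qquad a+\tfrac32\delta a'\ge0,\qquad |a'|+|a''|+|a'''|\le C_a\,\omega
\]
for some constant $C_a$. For such a weight, we define
\begin{align*}
Y_a(w)&=\int a\phi'w-\frac12\int a'w^2,\\
\cB_a(w)&=\frac12\int\big(-a\phi'+a'\phi+a''+\delta a'''\big)w^2+\frac13\int a'w^3,\\
\cD_a(w,v)&=\int\big(a+\tfrac32\delta a'\big)w_x^2+\frac12\int a'v^2 .
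\end{align*}
Suppose for a moment that $w$ is smooth and decays in $x$. We multiply \eqref{weq} by $aw$ and integrate, using
\[
ww_{xxx}=\tfrac12(w^2)_{xxx}-\tfrac32(w_x^2)_x,\qquad -\int awv^X_y=\int aw_yv^X=\frac12\int a\,\partial_x(v^X)^2 .
\]
If $v$ is bounded and vanishes as $x\to+\infty$, we obtain
\begin{equation}\label{ei}
\begin{split}
\frac12\int aw^2(t)&+\int_0^t\Big(\cD_a(w,v^X)+\eps\int aw_y^2\Big)dt'\\
&\le\frac12\int aw^2(0)+\int_0^t\big(\dot XY_a(w)+\cB_a(w)\big)dt' .
\end{split}
\end{equation}
There is equality if $v$ also vanishes as $x\to-\infty$. The condition at $+\infty$ means that no energy enters from infinity.

\begin{definition}\label{def}
A pair $(u,v)$ is an energy solution of \eqref{norm} with initial value $u_0\in\phi+L^2(\Omega)$ if the following holds for every $T>0$.
\begin{itemize}
\item[(i)] The function $u-\phi$ is weakly continuous from $[0,T]$ to $L^2(\Omega)$, and $u(0)=u_0$. The functions $u_x$, $\sqrt\eps\,u_y$ and $\sqrt\omega\,v$ belong to $L^2((0,T)\times\Omega)$.
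\item[(ii)] The system \eqref{norm} holds in the sense of distributions.
\item[(iii)] Inequality \eqref{ei} holds for all $t\in[0,T]$, all admissible weights, and all Lipschitz functions $X$ with $X(0)=0$.
\end{itemize}
Energy solutions of \eqref{phys} are defined through the above changes of variables.
\end{definition}

The cubic term in \eqref{ei} is integrable by Proposition \ref{prop:cubic}. Theorem \ref{thm:main} follows by scaling from the next theorem, together with Appendix \ref{app} for the uniformity in $\delta$.

\begin{theorem}\label{thm:norm}
Assume {\rm(S)} and \eqref{decay}. There exist $L_0,c_0>0$, depending only on $\beta$ and $K$, such that the following holds for $L\le L_0$ and $\eps\ge0$. Every energy solution of \eqref{norm} admits a Lipschitz shift $X$, with $X(0)=0$, for which
\begin{equation}\label{estn}
\|w(t)\|^2+c_0\int_0^t\Big(\|w_x\|^2+\eps\|w_y\|^2+\min\{|\dot X|,\dot X^2\}\Big)dt'\le2\|w(0)\|^2
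\end{equation}
for all $t\ge0$, and \eqref{conv} holds.
\end{theorem}

\section{Proof of Theorem \ref{thm:norm}}\label{sec:proof}

\subsection{Properties of the profile}
The following Sturm type lemma is the only place where (S) is used.

\begin{lemma}\label{lem:pin}
There exists $x_0$, bounded in terms of $\beta$ and $K$, such that for all $f\in H^1(\R)$,
\begin{equation}\label{pin}
-\frac12\int\phi'\,(f-f(x_0))^2\le\beta\|f'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(f)=\beta\|f'\|^2+\frac12\int\phi'f^2$. Let $S_+$ be the set of $z\in\R$ such that $Q\ge0$ on $C_c^\infty(z,\infty)$. Let $S_-$ be the set of $z$ such that $Q\ge0$ on $C_c^\infty(-\infty,z)$. Both sets are closed.

They cover $\R$. Otherwise $Q$ would be negative at two functions with disjoint supports. It would then be negative definite on a plane, contrary to (S).

If $f(z)=0$, then $f(x)^2\le|x-z|\,\|f'\|^2$. By \eqref{decay}, there is thus $R=R(\beta,K)$ such that $R\in S_+$ and $-R\in S_-$. Since $[-R,R]$ is connected, it contains a point $x_0\in S_+\cap S_-$. By density, $Q\ge0$ on the functions of $H^1(\R)$ which vanish at $x_0$. We apply this to $f-f(x_0)\zeta((x-x_0)/n)$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. Letting $n\to\infty$ gives \eqref{pin}.
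\end{proof}

After translating $u,v,\phi$ and enlarging $K$, we may assume that $x_0=0$.

\subsection{Construction of the weight function}
For $\kappa\in(0,1)$, we set
\[
b(x)=\frac{\omega(x/\kappa)}{\kappa\int\omega},\qquad A(x)=\int_{-\infty}^xb\,dx' .
\]

\begin{lemma}\label{lem:Z}
There exists $C_0$, depending only on $K$, such that the following holds. For $f\in H^1(\R)$, the function $Z=f-\int bf$ satisfies
\begin{gather}
-\frac12\int\phi'Z^2\le(\beta+C_0\sqrt\kappa)\|f'\|^2,\label{Z1}\\
\|Z\|_b^2\le\Big(\int bZ^4\Big)^{1/2}\le C_0\kappa\|f'\|^2 .\label{Z2}
\end{gather}
\end{lemma}

\begin{proof}
We have $|f(x)-f(0)|\le|x|^{1/2}\|f'\|$. Hence $Z$ differs from $f-f(0)$ by a constant of size at most $\|f'\|\int b|x|^{1/2}$, which is a fixed multiple of $\sqrt\kappa\,\|f'\|$. Expanding the square, and using \eqref{pin} and \eqref{decay}, we obtain \eqref{Z1}. Estimate \eqref{Z2} follows from the same bounds, since $\int b=1$ and $\int bx^2$ is a fixed multiple of $\kappa^2$.
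\end{proof}

We now fix $\kappa$ so that
\begin{equation}\label{kappa}
12C_0\sqrt\kappa\le\frac{1-\beta}2 .
\end{equation}
All the remaining parameters are expressed through one small number $\tau\in(0,1)$:
\begin{equation}\label{param}
\lambda=\tau e^{-2/\tau},\qquad L_0=\tau^8\sqrt\lambda,\qquad a=1+\lambda A .
\end{equation}

\noindent$\bullet$ {\bf Notation.} In this section and in Section \ref{sec:prop}, $C$ stands for constants depending only on $\beta$ and $K$. They may depend on $\kappa$, but never on $\tau$, $L$, $\eps$ or the solution.

\smallskip
We have $C^{-1}\omega\le b\le C\omega$ and $|b'|+|b''|\le Cb$. In particular, $a$ is admissible for $\tau$ small.

\subsection{Construction of the corrector}
Let $\chi=\phi-1+2A$. This function vanishes at $\pm\infty$, and
\begin{equation}\label{chi}
\chi'=\phi'+2b,\qquad|\chi|\le C(1+|x|)b,\qquad|\phi'|+|\chi'|+|\chi''|+|\chi'''|\le Cb .
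\end{equation}
For $w\in L^2(\Omega)$, we set
\[
N=\|w\|_b,\qquad p=\int\chi w,\qquad q=\int\chi'w,\qquad\rho=\sqrt{p^2+q^2}.
\]
By \eqref{chi} and the Cauchy--Schwarz inequality, $\rho\le CN$.

Fix a smooth function $\Theta$ with $0\le\Theta'\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$. We define
\[
\theta=\Theta\big(\tau\ln(\tau\rho)\big),\qquad G(p,q)=\theta\,p,
\]
with $\theta=0$ at $\rho=0$. The function $G$ is smooth, and
\begin{equation}\label{G}
\theta=0\ \text{ if }\rho\le\frac1\tau,\qquad\theta=1\ \text{ if }\rho\ge\frac1\lambda,\qquad|\nabla G-(\theta,0)|\le\tau .
\end{equation}
Our Lyapunov functional is
\[
\cE(w)=\frac12\int aw^2+G(p,q).
\]
Since $|G|\le\tau\rho^2\le C\tau\|w\|^2$, we have, for $\tau$ small,
\begin{equation}\label{equiv}
\tfrac13\|w\|^2\le\cE(w)\le\tfrac23\|w\|^2 .
\end{equation}
To express its evolution, we associate with $w$ the function of $x$
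\[
g=G_p(p,q)\,\chi+G_q(p,q)\,\chi',
\]
and the functionals
\begin{align*}
Y(w)&=Y_a(w)+\int g\phi'-\int g'w,\\
\cB(w)&=\cB_a(w)+\int g'\big(\phi w+\tfrac12w^2\big)-\int(g'+\delta g'')w_x .
\end{align*}

\begin{lemma}\label{lem:evol}
For every energy solution and every Lipschitz shift with $X(0)=0$,
\[
\cE(w(t))+\eps\int_0^t\|w_y\|^2dt'\le\cE(w(0))+\int_0^t\big(\dot XY(w)+\cB(w)-\cD_a(w,v^X)\big)dt' .
\]
\end{lemma}

\begin{proof}
We average \eqref{weq} in $y$, which removes the last two terms, and we test the result with $\zeta=\chi$ or $\zeta=\chi'$. This is justified by truncation, using \eqref{chi} and Definition \ref{def}(i). We find that $\int\zeta w$ is absolutely continuous in time, with
\[
\frac d{dt}\int\zeta w=\dot X\Big(\int\zeta\phi'-\int\zeta'w\Big)+\int\zeta'\big(\phi w+\tfrac12w^2\big)-\int(\zeta'+\delta\zeta'')w_x .
\]
By the chain rule, $\frac d{dt}G(p,q)$ is given by the same expression with $g$ in place of $\zeta$. We add its time integral to \eqref{ei}, and use $a\ge1$.
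\end{proof}

\subsection{Construction of the shift}
We set
\[
F(w)=-\tau^{-3}(1+\lambda^8N^8)\,Y(w),
\]
and we define $X$ by
\begin{equation}\label{ode}
\dot X=F\big(u(t,\cdot+X,\cdot)-\phi\big),\qquad X(0)=0 .
\end{equation}
The right-hand side is a smooth function of finitely many integrals $\int\zeta(x-X)u(t)^j$, where $j\in\{1,2\}$ and $\zeta,\zeta'\in L^1\cap L^\infty(\R)$. On $[0,T]$, the function $u(t)-\phi$ is bounded in $L^2$. So these integrals are measurable in $t$, bounded, and uniformly Lipschitz in $X$. By Carath\'eodory's theorem, \eqref{ode} has a unique solution, which is Lipschitz on every $[0,T]$.

\subsection{Main proposition}
The next statement concerns functions of $(x,y)$ only. It does not use the evolution equation.

\begin{proposition}\label{prop:main}
If $\tau$ is small enough, depending only on $\beta$ and $K$, the following holds for $L\le L_0$. Let $w,w_x,\sqrt b\,v\in L^2(\Omega)$, with $v_x=w_y$, and let
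\[
\cH=\|w_x\|^2+N^2+\lambda\|v\|_b^2 .
\]
Then
\begin{equation}\label{trap}
|Y(w)|\le\tau N\quad\Longrightarrow\quad\lambda N\le5,
\end{equation}
and, in all cases,
\begin{equation}\label{key}
\frac12F(w)Y(w)+\cB(w)-\cD_a(w,v)\le-\frac{1-\beta}8\,\cH .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:norm} from the main proposition}
We fix such a $\tau$, and take the shift \eqref{ode}. Since $\dot XY\le0$, Lemma \ref{lem:evol} and \eqref{key} give
\begin{equation}\label{lyap}
\cE(w(t))+\int_0^t\Big(\frac{1-\beta}8\cH+\eps\|w_y\|^2+\frac12|\dot XY|\Big)dt'\le\cE(w(0)).
\end{equation}
If $\lambda N\le5$, then $\dot X^2\le\tau^{-3}(1+5^8)|\dot XY|$. If $\lambda N>5$, then \eqref{trap} gives $|Y|>\tau N>1$, and so $|\dot X|\le|\dot XY|$. Together with \eqref{equiv}, this proves \eqref{estn}.

By \eqref{estn}, $N$ and $Y$ are bounded on $(0,\infty)$. Hence $\dot X$ is bounded, and it belongs to $L^2(0,\infty)$. The first part of \eqref{conv} follows from $\|w\|_{L^\infty_xL^2_y}^2\le2\|w\|\,\|w_x\|$.

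For the second part, let $\zeta\in C_c^\infty(\Omega)$ and $P(t)=\int\zeta w(t)$. By \eqref{weq} and the bound on $N$, the quantity $|P|+|\dot P|$ is at most a constant times $|\dot X|+N+\|v^X\|_b$. This function is in $L^2(0,\infty)$ by \eqref{lyap}. Thus $P\in H^1(0,\infty)$, and $P(t)\to0$. Since $w(t)$ is bounded in $L^2$, it converges weakly to $0$. \qed

\section{Abstract inequalities for the diffraction term}\label{sec:abs}

The two propositions below replace the transverse viscosity. Their constants are absolute; in particular they do not depend on $L$. Related weighted inequalities appear in \cite{BM,MT}. We denote by $\bar f$ the mean of $f$ in $y$, and we set $f^\perp=f-\bar f$.

\begin{proposition}\label{prop:perp}
Let $\sqrt\omega f$, $f_x$, $\sqrt\omega\,v\in L^2(\Omega)$, with $f_y=v_x$. Then
\[
\|f^\perp\|_\omega^2\le CL\|v\|_\omega\big(\|f_x\|+\|f\|_\omega\big).
\]
\end{proposition}

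\begin{proof}
Let $V$ be the primitive in $y$ of $v^\perp$ which has zero mean in $y$. Then $\|V\|_\omega\le L\|v\|_\omega$ and $V_x=f^\perp$. Therefore
\[
\int\omega(f^\perp)^2=-\int\big(\omega f^\perp_x+\omega'f^\perp\big)V .
\]
We conclude by the Cauchy--Schwarz inequality, since $|\omega'|\le4\omega$ and $\omega\le1$.
\end{proof}

\begin{proposition}\label{prop:cubic}
Let $\sqrt\omega f$, $f_x$, $\sqrt\omega\,v$, $\sqrt\omega\,z\in L^2(\Omega)$, with $f_y=v_x+z$. Let
\[
\cG=\|f_x\|^2+\|f\|_\omega^2+L^2\big(\|v\|_\omega^2+\|z\|_\omega^2\big).
\]
Then
\[
\int\omega|f|^3\le C\,\|f\|_\omega^{5/4}\,\cG^{7/8}.
\]
\end{proposition}

\begin{proof}
Rescaling $y$ replaces $(v,z)$ by $(Lv,Lz)$. We may thus assume that $L=1$.

\smallskip
{\it Step 1: A local estimate.} Let $(\xi,k)$ be the Fourier variables, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We use the one-dimensional embedding $H^{1/6}\subset L^3$ in each variable, together with Minkowski's inequality, and then H\"older's inequality. For any function $\Phi$, this gives
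\begin{equation}\label{gn}
\|\Phi\|_{L^3}^3\le C\big\|\langle\xi\rangle^{1/6}\langle k\rangle^{1/6}\hat\Phi\big\|^3\le C\|\hat\Phi\|^{3/2}\,\big\|\langle\xi\rangle\hat\Phi\big\|\,\big\|\langle k\rangle\langle\xi\rangle^{-1}\hat\Phi\big\|^{1/2}.
\end{equation}
For $j\in\mathbb Z$, let $n_j$ be the $L^2$ norm of $f$ on $\{|x-j|\le2\}$. Let $\gamma_j$ be the sum of the $L^2$ norms of $f$, $v$ and $z$ on this set. Let $\zeta_j(x)=\zeta(x-j)$, where $\zeta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. The function $\Phi=\zeta_jf$ satisfies
\[
\Phi_y=(\zeta_jv)_x-\zeta_j'v+\zeta_jz .
\]
So the last norm in \eqref{gn} is at most $C\gamma_j$, and
\[
\int_{|x-j|\le1}|f|^3\le Cn_j^{3/2}\big(\|f_x\|+n_j\big)\gamma_j^{1/2}.
\]

{\it Step 2: Summation.} Since $\|f(x)-f(x')\|_{L^2_y}\le|x-x'|^{1/2}\|f_x\|$, we have $n_j^2\le C(1+|j|)\cG$. As $\sum\omega(j)(1+|j|)^5<\infty$, it follows that
\[
\sum\omega(j)n_j^2\le C\|f\|_\omega^2,\qquad\sum\omega(j)\gamma_j^2\le C\cG,\qquad\sum\omega(j)n_j^{10}\le C\cG^5 .
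\]
H\"older's inequality now yields
\begin{align*}
\|f_x\|\sum\omega(j)n_j^{3/2}\gamma_j^{1/2}&\le C\|f\|_\omega^{3/2}\cG^{3/4},\\
\sum\omega(j)n_j^{5/2}\gamma_j^{1/2}=\sum\omega(j)(n_j^2)^{5/8}(n_j^{10})^{1/8}(\gamma_j^2)^{1/4}&\le C\|f\|_\omega^{5/4}\cG^{7/8}.
\end{align*}
Since $\|f\|_\omega^2\le\cG$, the proposition follows.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

\subsection{Decomposition of the perturbation}
We write
\[
w=m+Z+w^\perp,\qquad m=\int bw,\qquad Z=\bar w-m .
\]
Then
\[
N^2=m^2+\|Z\|_b^2+\|w^\perp\|_b^2,\qquad\|Z'\|\le\|w_x\| .
\]
Recall that $b$ is comparable to $\omega$, and that $L\le\tau^8\sqrt\lambda$. Proposition \ref{prop:perp} gives
\begin{equation}\label{perp}
\|w^\perp\|_b^2\le C\tau^8\cH .
\end{equation}
Proposition \ref{prop:cubic}, applied with $z=0$ to $w$ and to $w^\perp$, gives
\begin{gather}
\int b|w|^3\le CN^{5/4}\cH^{7/8},\label{cub1}\\
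\int b|w^\perp|^3\le CN\|w^\perp\|_b^{1/4}\cH^{7/8}\le C\tau N\cH .\label{cub2}
\end{gather}

\subsection{Expansion of the functionals}
Let $h=\phi'-g'$. By \eqref{chi} and \eqref{G},
\begin{equation}\label{h}
h=(1-\theta)\phi'-2\theta b+h_1,\qquad|h_1|\le C\tau b,\qquad|h|\le Cb,\qquad\int h=-2 .
\end{equation}
The function $g$ vanishes unless $\rho\ge1/\tau$, and in that case $1\le C\tau N$. Therefore
\[
\Big|\int g\phi'\Big|\le C\tau N,\qquad|g'|+|g''|\le C\tau Nb .
\]
In particular,
\[
\Big|\int g'\phi w-\int(g'+\delta g'')w_x\Big|\le C\tau N\big(N+\|w_x\|\big)\le C\tau\cH .
\]
Using also $a=1+\lambda A$ and $\lambda\le\tau$, we obtain
\begin{align}
\cB(w)&\le-\frac12\int hw^2+\frac\lambda3\int bw^3+C\tau\cH,\label{Bexp}\\
\cD_a(w,v)&\ge\|w_x\|^2+\frac\lambda2\|v\|_b^2-C\tau\cH .\label{Dexp}
\end{align}
In the same way, with $r=\int hZ$ and $e=\lambda\int A\phi'w+\int g\phi'$,
\begin{equation}\label{Yexp}
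Y=-2m+r-\frac\lambda2N^2+e,\qquad|e|\le C\tau N .
\end{equation}

\subsection{Proof of \eqref{trap}}
This is the step which uses the corrector. Since $\int bZ=0$ and $\int\chi'=0$, we have $\int\phi'Z=\int\chi'Z=q$. So \eqref{h} gives
\[
r=(1-\theta)q+\int h_1Z .
\]
By \eqref{G}, either $\theta=1$ or $|q|\le1/\lambda$. Hence
\[
|r|\le\frac1\lambda+C\tau N .
\]
Assume that $|Y|\le\tau N$. Since $|m|\le N$, \eqref{Yexp} yields, for $\tau$ small,
\[
\frac12(\lambda N)^2\le(2+C\tau)\lambda N+1\le\frac94\lambda N+1 .
\]
This forces $\lambda N\le5$.

\subsection{Proof of \eqref{key}}
We distinguish two cases.

\smallskip
\noindent{\bf Case i)} Assume that $|Y|>\tau N$. By \eqref{cub1} and Young's inequality,
\[
\frac\lambda3\int b|w|^3\le\frac18\cH+C\lambda^8N^{10}.
\]
Moreover $|\int hw^2|\le CN^2$, and $\|w_x\|^2+\frac\lambda2\|v\|_b^2\ge\frac12(\cH-N^2)$. Thus \eqref{Bexp} and \eqref{Dexp} give, for $\tau$ small,
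\[
\cB-\cD_a\le-\frac14\cH+C(1+\lambda^8N^8)N^2 .
\]
On the other hand,
\[
\frac12FY\le-\frac1{2\tau}(1+\lambda^8N^8)N^2 .
\]
Adding the two inequalities proves \eqref{key} for $\tau$ small.

\smallskip
\noindent{\bf Case ii)} Assume that $|Y|\le\tau N$. Then $\lambda|m|\le\lambda N\le5$ by \eqref{trap}. Let $f=w-m=Z+w^\perp$, so that $\int bf=0$ and $N^2=m^2+\|f\|_b^2$. We have
\begin{align*}
-\frac12\int hw^2&=m^2-mr-\frac12\int hZ^2-\frac12\int h(w^\perp)^2,\\
\int bw^3&=m^3+3m\|f\|_b^2+\int bf^3 .
\end{align*}
We eliminate $r$ by means of \eqref{Yexp}. This gives the identity
\begin{equation}\label{id}
\begin{split}
-\frac12\int hw^2+\frac\lambda3\int bw^3={}&-m^2\Big(1+\frac{\lambda m}6\Big)-m(Y-e)\\
&-\frac12\int hZ^2-\frac12\int h(w^\perp)^2+\frac{\lambda m}2\|f\|_b^2+\frac\lambda3\int bf^3 .
\end{split}
\end{equation}
We estimate the right-hand side term by term. The first two terms are at most $-m^2/6+C\tau\cH$. By \eqref{h} and Lemma \ref{lem:Z},
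\[
-\frac12\int hZ^2\le(\beta+C_0\sqrt\kappa+C_0\kappa)\|w_x\|^2+C\tau\cH .
\]
By \eqref{perp} and \eqref{Z2},
\[
-\frac12\int h(w^\perp)^2+\frac{\lambda m}2\|f\|_b^2\le\frac52C_0\kappa\|w_x\|^2+C\tau\cH .
\]
Finally, by \eqref{Z2} and \eqref{cub2},
\begin{align*}
\frac\lambda3\int b|f|^3&\le\frac{4\lambda}3\|Z\|_b\Big(\int bZ^4\Big)^{1/2}+\frac{4\lambda}3\int b|w^\perp|^3\\
&\le\frac{20}3C_0\kappa\|w_x\|^2+C\tau\cH .
\end{align*}
The coefficients of $\|w_x\|^2$ add up to at most $\beta+12C_0\sqrt\kappa$. So \eqref{kappa}, \eqref{Bexp}, \eqref{Dexp} and \eqref{id} imply
\[
\cB-\cD_a\le-\frac16m^2-\frac{1-\beta}2\|w_x\|^2-\frac\lambda2\|v\|_b^2+C\tau\cH .
\]
Since $C_0\kappa\le1$, \eqref{Z2} and \eqref{perp} also give
\[
\cH\le m^2+2\|w_x\|^2+\lambda\|v\|_b^2+C\tau\cH .
\]
Hence
\[
\cB-\cD_a\le-\Big(\frac{1-\beta}6-C\tau\Big)\cH .
\]
As $FY\le0$, this proves \eqref{key} for $\tau$ small, and completes the proof of Proposition \ref{prop:main}. \qed

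\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We work with \eqref{norm}, for arbitrary $\delta$, $\eps\ge0$ and $L$. In this section, constants may depend on these parameters, on $T$ and on $\|u_0-\phi\|$.

\subsection{Approximate solutions}
For $\eta\in(0,1)$, we look for $u^\eta=\phi+w^\eta$ solving
\begin{equation}\label{reg}
\left\{\begin{array}{l}
w^\eta_t+\big(\phi w^\eta+\frac12(w^\eta)^2\big)_x+\delta w^\eta_{xxx}+v^\eta_y=w^\eta_{xx}+(\eps+\eta)w^\eta_{yy},\\[1mm]
v^\eta=(\partial_x-\eta)^{-1}w^\eta_y .
\end{array}\right.
\end{equation}
The initial values are taken in $H^\infty(\Omega)$, and converge to $u_0-\phi$ in $L^2$.

The symbol of $w^\eta\mapsto v^\eta_y$ is $k^2(\eta+i\xi)/(\eta^2+\xi^2)$, which has a nonnegative real part. So the constant coefficient part of \eqref{reg} has a symbol with real part at least $\eta(\xi^2+k^2)$. It therefore enjoys the $H^n$ smoothing estimates of the heat equation. Duhamel's formula gives a local $H^\infty$ solution, which continues as long as its $H^1$ norm is bounded.

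The computation leading to \eqref{ei} applies to this solution, with $w_y=v_x-\eta v$. It gives \eqref{ei} as an equality, with the additional term
\begin{equation}\label{extra}
\eta\int_0^t\int a\big(w_y^2+(v^X)^2\big)\,dt'\ge0
\end{equation}
on the left-hand side. Taking $a=1$ and $X=0$, and using Gronwall's lemma, we get
\begin{equation}\label{b1}
\sup_{[0,T]}\|w^\eta\|^2+\int_0^T\big(\|w^\eta_x\|^2+(\eps+\eta)\|w^\eta_y\|^2\big)dt\le C,
\end{equation}
uniformly in $\eta$. For fixed $\eta$, Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}$ then bounds $w^\eta$ in $L^4((0,T)\times\Omega)$. In the $H^1$ energy estimate, the same inequality gives
\[
\frac d{dt}\|w^\eta\|_{H^1}^2\le C_\eta\big(1+\|w^\eta\|_{L^4}^4\big)\|w^\eta\|_{H^1}^2 .
\]
Hence the solution is global.

\subsection{Uniform bound on $v^\eta$}
We now take $X=0$ and $a=2|\delta|+\int_{-\infty}^x\omega\,dx'$, which is admissible. We use \eqref{b1}, and Proposition \ref{prop:cubic} with $z=-\eta v^\eta$. This gives
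\[
\int_0^T\|v^\eta\|_\omega^2\,dt\le C+C\int_0^T\big(1+\|w^\eta_x\|^2+\|v^\eta\|_\omega^2\big)^{7/8}dt .
\]
By Young's inequality,
\begin{equation}\label{b2}
\int_0^T\|v^\eta\|_\omega^2\,dt\le C .
\end{equation}

\subsection{Passage to the limit}
Let $\zeta\in C_c^\infty(\R)$ and $\Phi=\zeta(x)w^\eta$. We have
\[
\big\|\langle k\rangle^{1/2}\hat\Phi\big\|^2\le\big\|\langle\xi\rangle\hat\Phi\big\|\,\big\|\langle k\rangle\langle\xi\rangle^{-1}\hat\Phi\big\| .
\]
As in the proof of Proposition \ref{prop:cubic}, both factors are bounded in $L^2(0,T)$, by \eqref{b1} and \eqref{b2}. So $\Phi$ is bounded in $L^2(0,T;H^{1/2})$. By \eqref{reg}, $\Phi_t$ is bounded in $L^2(0,T;H^{-3})$.

We apply the Aubin--Lions lemma, the Arzel\`a--Ascoli theorem and a diagonal argument. We obtain a pair $(w,v)$ and a sequence $\eta\to0$ such that, for every $T$:
\begin{itemize}
\item $w^\eta(t)\rightharpoonup w(t)$ in $L^2$ for each $t$, and $w$ is weakly continuous;
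\item $w^\eta\to w$ in $L^2(0,T;L^2_{\rm loc})$;
\item $w^\eta_x$, $\sqrt\eps\,w^\eta_y$ and $\sqrt\omega\,v^\eta$ converge weakly in $L^2((0,T)\times\Omega)$ to $w_x$, $\sqrt\eps\,w_y$ and $\sqrt\omega\,v$.
\end{itemize}
Thus $(\phi+w,v)$ satisfies (i) and (ii) of Definition \ref{def}.

By \eqref{b1} and the decay of $\omega$, we also have $\|w^\eta-w\|_\omega\to0$ in $L^{10}(0,T)$. We apply Proposition \ref{prop:cubic} to $w^\eta-w$ and $v^\eta-v$, with $z=-\eta v^\eta$. H\"older's inequality in time gives
\[
\int_0^T\int\omega|w^\eta-w|^3\,dt\le C\Big(\int_0^T\|w^\eta-w\|_\omega^{10}\,dt\Big)^{1/8}\longrightarrow0 .
\]
Finally, fix an admissible weight and a Lipschitz shift. On $[0,T]$, the function $\omega(x-X(t))$ is comparable to $\omega(x)$. So the right-hand side of \eqref{ei}, written for $u^\eta$, converges. We drop \eqref{extra}. The remaining terms on the left-hand side are nonnegative quadratic forms, and hence are weakly lower semicontinuous. This proves (iii), and Theorem \ref{thm:ex}. \qed

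\appendix
\section{Validity of (S) and uniformity of the constants}\label{app}

By reflection, we may assume that $\delta\ge0$.

\smallskip
\noindent$\bullet$ {\it The range $0\le\delta\le1/4$.} It is shown in \cite{CEKS1} that
\[
(\sqrt2-1)(1-\phi^2)\le-\phi'\le1-\phi^2 .
\]
For $\delta=0$, this is immediate from \eqref{prof}. Let $f\in H^1(\R)$ satisfy $\int\phi'f=0$. In the variable $z=\phi(x)$, the Poincar\'e inequality for the Legendre operator gives
\[
-\frac12\int\phi'f^2\,dx=\frac12\int_{-1}^1f^2\,dz\le\frac14\int_{-1}^1(1-z^2)f_z^2\,dz\le\frac{\|f'\|^2}{4(\sqrt2-1)} .
\]
So the quadratic form in (S), with $\beta=2/3$, is nonnegative on a hyperplane. This proves (S).

Normalize the profile by $\phi(0)=0$. The lower bound on $-\phi'$ gives $1-\phi^2\le4e^{-|x|/2}$. Moreover, \eqref{prof} implies
\[
\phi'(x)=\frac12\int_0^\infty e^{-t}\,(\phi^2-1)(x+\delta t)\,dt .
\]
Differentiating this formula twice, we obtain \eqref{decay} with an absolute constant $K$. Therefore $L_0$ and $c_0$ are uniform in this range.

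\smallskip
\noindent$\bullet$ {\it The range $1/4<\delta<5/2$.} By \cite[Theorem 1.1]{CES}, every one-dimensional $H^1$ perturbation satisfies, for a suitable Lipschitz shift,
\[
\|w(t)\|^2+\frac2{101}\int_0^t\|w_x\|^2\,dt'\le\|w(0)\|^2 .
\]
Take $w(0)=f$ with $\int\phi'f=0$, and differentiate at $t=0$. We find $\frac{100}{101}\|f'\|^2+\frac12\int\phi'f^2\ge0$. Hence (S) holds with $\beta=100/101$.

\smallskip
\noindent$\bullet$ {\it The range $0.2533\le\delta\le3.9$.} Condition (S) is verified in \cite{BBHY} by validated numerics. It is quoted in this form in \cite[Section 2]{BCH}.

\end{document}
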